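\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\operatorname{br}}

\title{Census reconstruction on arbitrary trees of bounded degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colour is broadcast down a tree through a Markov chain, and we are told only how many vertices of each colour there are in a distant generation. We prove that, for every ergodic chain and every tree of bounded degree, this census retains information about the root if and only if some linear function of it stays correlated with the root. In particular, the census is useless on every such tree of zero capacity, and this fails without the degree bound. On the $b$-ary tree, the result contains the conjecture of Mossel \& Peres \cite{MP} that census reconstruction is impossible at the Kesten--Stigum threshold. There we also find the exact rate: the mutual information between the root and the census of generation $\ell$ is asymptotic to $\frac{b}{2(b-1)\ell}\sum_J m_J^2$, where the $m_J$ are the sizes of the critical Jordan blocks of the chain.

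Our starting point is the idea of Dean \cite{Dean} of treating a branching process with a large initial population as a sum of independent small ones. We create such a population by restarting the process along a cut of the tree. The cut is chosen separately for each Fourier frequency, and this yields smoothness of the law of the census with no regularity assumption on the tree.
\end{abstract}

\section{Introduction}

The broadcast process $(X_v)_{v\in T}$ has two parameters: an infinite tree $T$ with root $\rho$, and a stochastic matrix $M$ on the set of colours $[q]=\{1,\dots,q\}$, $q\geq2$. Each child of a vertex of colour $a$ independently receives colour $y$ with probability $M(a,y)$. We write $\Prob_a$ for the law of the process when $X_\rho=a$. Let $L_\ell$ be the $\ell$th generation of $T$. The \emph{census} $Z_\ell$ lists the number of vertices of each colour in $L_\ell$. Set
\[
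D_\ell=\max_{a,a'}\ d_{\mathrm{TV}}\big(\Prob_a(Z_\ell\in\cdot),\Prob_{a'}(Z_\ell\in\cdot)\big).
\]
The problem is \emph{census-solvable} if $\limsup_\ell D_\ell>0$. It is \emph{solvable} if the same holds with the whole colouring of $L_\ell$ in place of $Z_\ell$.

On the $b$-ary tree, $(Z_\ell)_{\ell\geq0}$ is a multi-type Galton--Watson process. Let $\lambda$ be the largest modulus of an eigenvalue of $M$ other than $1$. The known results fall into three cases.

\medskip\noindent
\textbf{Above the threshold ($b\lambda^2>1$):} The limit theorems of Kesten \& Stigum \cite{KS} show that the problem is census-solvable, and that a linear function of $Z_\ell$ suffices.

\medskip\noindent
\textbf{Below the threshold ($b\lambda^2<1$):} Mossel \& Peres \cite{MP} prove that the problem is not census-solvable. It may nevertheless be solvable (see Mossel \cite{Mossel} and Sly \cite{Sly}).

\medskip\noindent
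\textbf{At the threshold ($b\lambda^2=1$):} Mossel \& Peres \cite{MP} conjecture that the problem is never census-solvable. They verify this for Potts chains and for two-colour chains.

\medskip
On a general tree, the role of $b$ is played by the branching number $\br(T)$, and the problem is solvable when $\br(T)\lambda^2>1$ \cite{EKPS,MP}. For some symmetric chains the full problem is understood on general trees, including at criticality. This is so for two colours (Evans, Kenyon, Peres \& Schulman \cite{EKPS} and Pemantle \& Peres \cite{PP}), and for the ferromagnetic four-colour Potts chain by a recent preprint \cite{OAI}. For general chains, Janson \& Mossel \cite{JM} and Huang \& Mossel \cite{HM} show that, strictly below the threshold, the root cannot be recovered from very noisy observations or by polynomials of low degree. These two results do not cover arbitrary functions of the exact census. We know of no earlier impossibility theorem for the census of a general chain, either on a general tree or at the threshold.

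\subsection{Our Contribution}

Our results are Theorem \ref{thm:main}, Corollary \ref{cor:cap} and Theorem \ref{thm:crit}. They hold for every ergodic $M$, which may have zero entries, complex eigenvalues and non-trivial Jordan blocks.

\medskip\noindent
\textbf{Arbitrary trees:} On any tree of bounded degree, $D_\ell$ lies between two powers of the best correlation between the root and a linear function of $Z_\ell$, up to an error that is exponentially small in $\ell$. Census-solvability is therefore decided by a second moment computation. For reversible chains the criterion is that the uniform measure on $L_\ell$ has bounded energy along a subsequence.

\medskip\noindent
\textbf{Trees of zero capacity:} These are never census-solvable. This covers all trees of bounded degree with $\br(T)\lambda^2<1$. It also covers the $b$-ary tree with $b\lambda^2=1$, which proves the conjecture of Mossel \& Peres.

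\medskip\noindent
\textbf{The critical regular tree:} The mutual information between $X_\rho$ and $Z_\ell$ decays like a constant over $\ell$. The constant depends on $M$ only through the sizes of its critical Jordan blocks.

\subsection{Our Methods}

Dean \cite{Dean} studies P\'olya urns with many initial balls. He writes the associated branching process as a sum of independent processes, one for each initial particle, bounds their fourth moments, and applies a central limit theorem in each Jordan space of the mean matrix. We use this idea twice, although we need none of his theorems.

The first use is on a general tree, where $(Z_\ell)$ is not Markov and need not be asymptotically Gaussian. Given a frequency $\theta$, we cut $T$ into the maximal subtrees whose contribution to $\theta\cdot Z_\ell$ has small variance. Conditionally on the colours along the cut these contributions are independent, and a fourth moment bound controls each of their characteristic functions. The main new step is a deterministic inequality: the total variance is at most quadratic in the variance below the cut. It gives stretched-exponential decay of the characteristic function, uniformly in $T$.

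The second use is on the critical regular tree, which we restart at a generation of order $\log\ell$. The population is then large enough for the remaining evolution to be replaced by Gaussian noise, and we compute the information in each Jordan space.

\medskip\noindent
\textbf{Outline of the paper:} Section \ref{sec:prelim} fixes the assumptions and notation. Section \ref{sec:results} states the results, and Section \ref{sec:heur} explains them informally. Section \ref{sec:tools} proves the moment and Fourier estimates, and Sections \ref{sec:proof1} and \ref{sec:proof2} prove the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}

We assume the following throughout.
\begin{itemize}
\item[(A1)] $M$ is irreducible and aperiodic.
\item[(A2)] Every vertex of $T$ has at most $\Delta$ children.
\end{itemize}
The letters $c,C$ denote positive constants that depend only on $M$ and $\Delta$ and may vary between occurrences. We write $f\asymp g$ for $cg\leq f\leq Cg$. Let $\nu$ be the stationary law of $M$. The symbols $\Prob$, $\E$ and $\Var$ without a subscript refer to $X_\rho\sim\nu$. By (A1) there is a $k_0\geq1$ such that $M^j$ has positive entries for all $j\geq k_0$. We fix $k=2k_0$.

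\subsection{Jordan spaces of the matrix $M$}

Let $d=q-1$, and let $W$ be the space of real functions on $[q]$ modulo constants. We identify $W$ with $\R^d$ by requiring $\theta(q)=0$, and we identify $Z_\ell$ with its first $d$ coordinates. Thus $Z_\ell\in\Z^d$ and
\[
\theta\cdot Z_\ell=\sum_{w\in L_\ell}\theta(X_w).
\]
The matrix $M$ acts on $W$ with spectral radius $\lambda<1$. By the Jordan blocks of $M$ we mean those of this action, over $\mathbb C$.

Fix $\kappa\in(\lambda,1)$ so close to $1$ that two independent $M$-chains, from any starting points, fail to meet by time $j$ with probability at most $C\kappa^j$. This is possible because $M^{k_0}$ is positive. Give $W$ the Euclidean norm $|\psi|^2=\sum_{j\geq0}\kappa^{-2j}\|M^j\psi\|^2$, where $\|\cdot\|$ is the usual norm of $\R^d$. Then
\begin{equation}\label{eq:contract}
|M\psi|\leq\kappa|\psi|,\qquad |\psi|\asymp\max\psi-\min\psi .
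\end{equation}
Since $M$ is invertible on the subspace $M^dW$, there is a constant $C_0\geq2$ with
\begin{equation}\label{eq:invert}
|M^h\theta|\leq C_0|M^{h+1}\theta|\qquad(h\geq d,\ \theta\in W).
\end{equation}

\subsection{Flows and energy}

Let $|v|$ be the generation of $v$. A \emph{unit flow} is a function $\mu:T\to[0,1]$ such that $\mu(\rho)=1$ and each $\mu(v)$ is the sum of $\mu$ over the children of $v$. For $\lambda>0$, we say that $T$ has \emph{zero capacity} if
\[
\sum_{v\in T}\lambda^{-2|v|}\mu(v)^2=\infty\quad\text{for every unit flow }\mu .
\]
By Lyons \cite{Lyons}, this holds whenever $\br(T)\lambda^2<1$. On the $b$-ary tree it holds whenever $b\lambda^2\leq1$, since $\sum_{|v|=j}\mu(v)^2\geq b^{-j}$.

For a given $\ell$, let $N=|L_\ell|$ and let $N_v$ be the number of descendants of $v$ in $L_\ell$, with $N_v=1$ for $v\in L_\ell$. The \emph{energy} of the uniform measure on $L_\ell$ is
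\[
\mathcal E_\ell=\sum_{j=0}^\ell\lambda^{-2j}\gamma_j,\qquad\text{where}\quad \gamma_j=\gamma_j(\ell)=\sum_{|v|=j}(N_v/N)^2 .
\]

\section{Main Results}\label{sec:results}

\subsection{The census on an arbitrary tree}

The squared linear correlation between the root and the census is
\[
r_\ell=\sup_{\theta\neq0}\frac{\Var\big(\E[\theta\cdot Z_\ell\mid X_\rho]\big)}{\Var(\theta\cdot Z_\ell)} .
\]

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There are constants $c,C>0$, depending only on $M$ and $\Delta$, such that for all $\ell\geq0$
\[
c\,r_\ell\ \leq\ D_\ell\ \leq\ C\big(r_\ell^{\,c}+\e^{-c\ell}\big).
\]
In particular, the problem is census-solvable if and only if $\limsup_\ell r_\ell>0$.
\end{theorem}

If $\lambda=0$, then $r_\ell=0$ for $\ell\geq d$, so no tree of bounded degree is census-solvable. For $\lambda>0$ we have the following.

\begin{corollary}\label{cor:cap}
Assume (A1), (A2) and $\lambda>0$.
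\begin{enumerate}
\item If $T$ has zero capacity, then the problem is not census-solvable. In particular, this is so if $\br(T)\lambda^2<1$, or if $T$ is the $b$-ary tree and $b\lambda^2=1$.
\item Suppose that every Jordan block whose eigenvalue has modulus $\lambda$ is of size one, as is the case for reversible $M$. Then the problem is census-solvable if and only if $\liminf_\ell\mathcal E_\ell<\infty$.
\end{enumerate}
\end{corollary}

\begin{example}[Assumption (A2) cannot be dropped]
By \cite{Mossel}, there is a Potts chain with $0<b\lambda^2<1$ for which the problem on the $b$-ary tree is solvable. The rows of this $M$ are distinct. For $j=0,1,\dots$ in turn, list generation $j$ of the $b$-ary tree as $w_1,w_2,\dots$, and attach $K_jB_j^{\,i}$ new infinite paths to $w_i$. Take $B_j$ so large that the vector $\sum_iB_j^{\,i}M(x_i,\cdot)$ determines $(x_i)_i$. As $K_j\to\infty$, the rescaled census $Z_{j+1}/K_j$ converges in probability to this vector with $x_i=X_{w_i}$. If the $K_j$ grow fast enough, the census therefore reveals $(X_{w_i})_i$ with probability tending to one, and the new tree is census-solvable.

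The new tree still has zero capacity. Indeed, a unit flow either charges one of the countably many new paths, and then has infinite energy, or is supported on the $b$-ary tree.
\end{example}

\subsection{The census at the Kesten--Stigum threshold}

Let $I$ denote mutual information, with natural logarithms. On the $b$-ary tree, call a Jordan block \emph{small} if its eigenvalue has modulus less than $b^{-1/2}$, and \emph{critical} if the modulus equals $b^{-1/2}$. Write $m_J$ for the size of the block $J$.

\begin{theorem}\label{thm:crit}
Assume (A1). Let $T$ be the $b$-ary tree, $b\geq2$, and suppose that $b\lambda^2=1$. Then
\[
\lim_{\ell\to\infty}\ \ell\, I(X_\rho;Z_\ell)=\frac{b}{2(b-1)}\sum_{J\text{ critical}}m_J^2 .
\]
\end{theorem}

\begin{remark}
By Pinsker's inequality, $D_\ell=O(\ell^{-1/2})$ at the threshold. For general trees we have not tried to optimise the exponent in Theorem \ref{thm:main}.
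\end{remark}

\begin{example}[A Jordan block doubles the information]
Let $q=3$, $\lambda=b^{-1/2}$, $\phi=(1,0,-1)'$ and $\psi=(1,-2,1)'$. For small $\varepsilon$, consider the positive stochastic matrix
\[
M=\lambda\,\mathrm{Id}+\tfrac{1-\lambda}{3}\mathbf 1\mathbf 1'+\varepsilon\,\phi\psi' .
\]
We have $M\phi=\lambda\phi$ and $M\psi=\lambda\psi+6\varepsilon\phi$. For $\varepsilon=0$ this is a Potts chain with two critical blocks of size one, and the limit in Theorem \ref{thm:crit} is $b/(b-1)$. For every small $\varepsilon\neq0$ there is one block of size two, and the limit is $2b/(b-1)$.
\end{example}

\section{Heuristic interpretation of the main results}\label{sec:heur}

This section is not used in the proofs.

\subsection{Heuristics for general trees}

The census is a signal from the root plus one noise term for each edge. When $r_\ell$ is small, the signal is small compared with the noise. It can then be detected only if the law of the noise has fine structure, as it does in the example with unbounded degrees. Bounded degree rules this out. A large noise term is always fed by many smaller terms further down the tree, and these smooth it. The only fine structure left is arithmetic, and we will see that it depends on too few vertices to remember the root.

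\subsection{Heuristics at the threshold}

In a critical eigendirection, every generation adds the same amount of variance, while the signal stays constant. This corresponds to the Brownian critical components in \cite{Dean}, and gives information of order $1/\ell$. In a critical block of size $m$, the observer may weight the generations by any polynomial of degree less than $m$. The best choice compares the value of the polynomial at the root with its $L^2$ norm. Legendre polynomials give the factor $1+3+\dots+(2m-1)=m^2$.

\section{Preliminaries for the proofs}\label{sec:tools}

Fix $\ell$, write $Z=Z_\ell$, and delete all vertices with no descendant in $L_\ell$. This leaves a finite tree whose set of leaves is $L_\ell$. Let $h(v)=\ell-|v|$ be the height of $v$. We write $w\succeq v$ if $w$ is $v$ or a descendant of $v$, and $Z^v$ for the census of the leaves $w\succeq v$. For $\theta\in W$, define
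\[
\omega_v=N_v|M^{h(v)}\theta|,\qquad Q_v=\sum_{w\succeq v}\omega_w^2,\qquad Q=Q(\theta)=Q_\rho .
\]
The function $Q$ is a quadratic form, say $Q(\theta)=\theta'\Sigma\theta$. The leaves alone give $Q(\theta)\geq N|\theta|^2$.

\subsection{Additive functions of the leaves}

A colouring is \emph{admissible} if $M$ is positive on each of its edges. The next lemma deals with the zero entries of $M$.

\begin{lemma}\label{lem:add}
Consider a finite tree with all leaves in generation $k$. Let $F(x)=\sum_{w\text{ leaf}}\psi_w(x_w)$, where the $\psi_w$ map $[q]$ into an abelian group. If, for some $a$, $F$ is constant on the admissible colourings with root colour $a$, then $F$ is constant on all admissible colourings.
\end{lemma}

\begin{proof}
We define $\psi_u$ for $k_0\leq|u|\leq k$, working upwards, so that
\begin{equation}\label{eq:push}
\psi_u(x_u)=\sum_{w\text{ leaf},\ w\succeq u}\psi_w(x_w)
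\end{equation}
for every admissible colouring of the subtree of $u$. Suppose this is done in generation $j>k_0$. Then $F=\sum_{|w|=j}\psi_w(x_w)$ on admissible colourings.

Fix $w$ in generation $j$ and a colour $y$. As $j-1\geq k_0$, some admissible colouring with root colour $a$ gives the parent of $w$ the colour $y$. We may recolour $w$ by any $y'$ with $M(y,y')>0$, and adjust the colours below $w$, without changing $F$. So $\psi_w(y')$ has the same value $\hat\psi_w(y)$ for all such $y'$. For $|u|=j-1$, let $\psi_u$ be the sum of the $\hat\psi_w$ over the children $w$ of $u$. This satisfies \eqref{eq:push}.

Now let $|u|=k_0$. From any colour $y$ there is a path of $k_0$ positive transitions to the colour $1$. Colour the successive generations of the subtree of $u$ according to this path. Then \eqref{eq:push} gives $\psi_u(y)=\sum_w\psi_w(1)$, which does not depend on $y$. Hence $F=\sum_{|u|=k_0}\psi_u(x_u)$ is constant.
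\end{proof}

By (A2), only finitely many trees occur in Lemma \ref{lem:add}. On each of them, and for each $y$, there is an admissible colouring in which all leaves have colour $y$. We record two consequences.

First, take real-valued $F$. By the lemma, the oscillation of $F$ over all admissible colourings vanishes whenever $\Var_a(F)=0$. Comparing seminorms on a finite-dimensional space, the oscillation is at most $C\Var_a(F)^{1/2}$. So for any weights $n_w\geq0$, any $\psi\in W$ and any $a$,
\begin{equation}\label{eq:block}
\Var_a\Big(\sum_{w\text{ leaf}}n_w\psi(X_w)\Big)\geq c\Big(\sum_{w\text{ leaf}}n_w\Big)^2|\psi|^2 .
\end{equation}

Second, let
\[
\varphi_v(\theta,a)=\E\big[\e^{\ii\theta\cdot Z^v}\mid X_v=a\big],\qquad\varphi_a(\theta)=\varphi_\rho(\theta,a).
\]
For $v$ of height $k$, let $G_v$ be the group of those $\theta\in(\R/2\pi\Z)^d$ for which $\e^{\ii\theta\cdot Z^v}$ is constant on all admissible colourings of the subtree of $v$. Lemma \ref{lem:add} for the group $\R/2\pi\Z$ gives
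\begin{equation}\label{eq:strict}
\theta\notin G_v\quad\Longrightarrow\quad\max_a|\varphi_v(\theta,a)|<1 .
\end{equation}
The colourings with monochromatic leaves show that $N_v\theta\in2\pi\Z^d$ for $\theta\in G_v$. So, with $K=(\Delta^k)!$, every $G_v$ is contained in
\[
G_0=\big(\tfrac{2\pi}{K}\Z/2\pi\Z\big)^d .
\]
The translates of $\mathcal C=[-\pi/K,\pi/K]^d$ by $G_0$ tile the torus. Given $\theta_0\in G_0$, call $v$ \emph{active} if $h(v)=k$ and $\theta_0\notin G_v$. Let $\alpha(\theta_0)$ be the number of active vertices.

\subsection{Second and fourth moments}

For $w\neq\rho$ with parent $w^-$, let
\[
\xi_w=N_w\big[(M^{h(w)}\theta)(X_w)-(M^{h(w)+1}\theta)(X_{w^-})\big].
\]
Listed generation by generation, these are martingale differences. They satisfy $|\xi_w|\leq C\omega_w$ by \eqref{eq:contract}, and
\begin{equation}\label{eq:mart}
\theta\cdot Z^v=N_v(M^{h(v)}\theta)(X_v)+Y_v,\qquad Y_v=\sum_{w\succeq v,\ w\neq v}\xi_w .
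\end{equation}
We use the Azuma--Hoeffding inequality in the following form: a sum $Y$ of martingale differences bounded by constants $c_i$ satisfies $\E\e^{tY}\leq\exp(t^2\sum_ic_i^2/2)$ for all real $t$.

\begin{lemma}\label{lem:mom}
For every $v$ and $a$, we have $\E[Y_v^2\mid X_v=a]\leq CQ_v$ and $\E[Y_v^4\mid X_v=a]\leq CQ_v^2$. If $h(v)\geq k$, then also $\E[Y_v^2\mid X_v=a]\geq cQ_v$.
\end{lemma}

\begin{proof}
The upper bounds follow from the Azuma--Hoeffding inequality. For the lower bound, take $u\succeq v$ with $h(u)\geq k$. Let $B_u$ be the set of descendants of $u$ at distance $1,\dots,k$, and let $\psi=M^{h(u)-k}\theta$. The sum $\sum_{w\in B_u}\xi_w$ equals $\sum_wN_w\psi(X_w)$, summed over the descendants at distance $k$, minus its conditional mean given $X_u$. By \eqref{eq:block},
\[
\sum_{w\in B_u}\E[\xi_w^2\mid X_u]\geq cN_u^2|\psi|^2\geq c\sum_{w\in B_u\cup\{u\}}\omega_w^2 .
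\]
The last step uses that $B_u$ has bounded size and that $\omega_w\leq N_u|\psi|$ on $B_u\cup\{u\}$. Take expectations given $X_v=a$ and sum over $u$. Each $\xi_w$ occurs at most $k$ times on the left, and each $w\succeq v$ occurs at least once on the right.
\end{proof}

For $\ell\geq k$, it follows from \eqref{eq:mart} that $\Var(\theta\cdot Z)\asymp Q$ and $\Var(\E[\theta\cdot Z\mid X_\rho])\asymp\omega_\rho^2$. Thus
\begin{equation}\label{eq:r}
r_\ell\asymp\sup_{\theta\neq0}\frac{\omega_\rho^2}{Q}=\sup_{\theta\neq0}\frac{|M^\ell\theta|^2}{\sum_{j=0}^\ell\gamma_j|M^{\ell-j}\theta|^2}.
\end{equation}
Also $\E_a(\theta\cdot(Z-\E Z))^2\leq CQ(\theta)$ for all $\theta$ and $a$. So, by Markov's inequality, the ellipsoids
\[
\mathcal B_R=\{z:(z-\E Z)'\Sigma^{-1}(z-\E Z)\leq R^2\},\qquad R\geq1,
\]
satisfy
\begin{equation}\label{eq:ell}
\Prob_a(Z\notin\mathcal B_R)\leq CR^{-2}.
\end{equation}
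Since $Q(\theta)\geq|\theta|^2$, both the volume of $\mathcal B_R$ and its number of integer points are at most $CR^d(\det\Sigma)^{1/2}$.

\subsection{Decay of the characteristic function}

The following estimate is the core of the paper.

\begin{proposition}\label{prop:fourier}
For $\ell\geq k$, $\theta_0\in G_0$, $\theta\in\mathcal C$ and every $a$,
\[
|\varphi_a(\theta_0+\theta)|\leq C\exp\big(-c\,Q(\theta)^{1/2}-c\,\alpha(\theta_0)\big).
\]
\end{proposition}

\begin{proof}
All the quantities $\omega_v$ and $Q_v$ below are evaluated at $\theta$. Let $h(v)\geq k$. Given $X_v=a$, let $Y_v'$ be an independent copy of $Y_v$. By Lemma \ref{lem:mom},
\[
|\varphi_v(\theta,a)|^2=\E[\cos(Y_v-Y_v')\mid X_v=a]\leq1-cQ_v+CQ_v^2 .
\]
So there is an $\varepsilon>0$, depending only on $M$ and $\Delta$, such that $|\varphi_v(\theta,a)|\leq\e^{-cQ_v}$ whenever $Q_v\leq\varepsilon$.

\medskip\noindent
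\textbf{The cut.} Call a vertex $v$ with $h(v)\geq k$ \emph{light} if $Q_v\leq\varepsilon$ and no $w\succeq v$ is active. Otherwise call it \emph{heavy}. On each path from the root to a leaf, take the first vertex that is light or has height $k$. Let $\partial$ be the set of these vertices, and $H$ the set of their strict ancestors. The vertices of $H$ are heavy, and their children lie in $H\cup\partial$. For $v\in\partial$, put $e_v=Q_v$ if $v$ is light and $e_v=1$ if $v$ is heavy. Let
\[
s=\sum_{v\in\partial}e_v .
\]
Every active vertex is a heavy vertex of $\partial$, so $\alpha(\theta_0)\leq s$. We claim that
\begin{equation}\label{eq:cut}
Q_v\leq Ce_v,\qquad\max_a|\varphi_v(\theta_0+\theta,a)|\leq\e^{-ce_v}\qquad(v\in\partial).
\end{equation}
If $v$ is light, then $\e^{\ii\theta_0\cdot Z^v}$ is constant, and \eqref{eq:cut} follows from the choice of $\varepsilon$. If $v$ is heavy, then $h(v)=k$, so $Q_v\leq C|\theta|^2\leq C$. Moreover, either $v$ is active, or $Q_v>\varepsilon$ and hence $|\theta|\geq c$. Accordingly, $\theta_0+\theta$ lies in $\theta_0+\mathcal C$ or in $\theta_0+\{\theta\in\mathcal C:|\theta|\geq c\}$, and in each case this set is compact and disjoint from $G_v$. There are finitely many such sets and finitely many possible subtrees of $v$. So \eqref{eq:strict} gives \eqref{eq:cut}.

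Given the colours on $H\cup\partial$, the vectors $Z^v$, $v\in\partial$, are independent, and their sum is $Z$. Therefore
\begin{equation}\label{eq:prod}
|\varphi_a(\theta_0+\theta)|\leq\e^{-cs}.
\end{equation}

\medskip\noindent
\textbf{The variance above the cut.} Let $n_H$ be the number of vertices of $H$ with no child in $H$. Let $v$ be one of them, so that all its children $w$ lie in $\partial$. If some child is heavy, then $\sum_we_w\geq1$. Otherwise there is no active vertex in the subtree of $v$, and so $Q_v>\varepsilon$. For every non-leaf vertex $v$, \eqref{eq:contract} and $N_v=\sum_wN_w$ give
\begin{equation}\label{eq:omega}
\omega_v\leq\kappa\sum_{w\text{ child of }v}\omega_w .
\end{equation}
Hence $\varepsilon<Q_v\leq(1+\Delta)\sum_wQ_w=(1+\Delta)\sum_we_w$. In both cases $\sum_we_w\geq c$, and we conclude that $n_H\leq Cs$.

Each generation contains at most $n_H$ vertices of $H$. So, if $H\neq\emptyset$, each generation contains at most $\Delta n_H$ vertices of $\partial$. For $v\in H$, iterate \eqref{eq:omega} down to the cut and apply the Cauchy--Schwarz inequality:
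\[
\omega_v^2\leq\Big(\sum_{w\in\partial,\ w\succeq v}\kappa^{|w|-|v|}\omega_w\Big)^2\leq\frac{\Delta n_H}{1-\kappa}\sum_{w\in\partial,\ w\succeq v}\kappa^{|w|-|v|}\omega_w^2 .
\]
Summing over $v\in H$ and using \eqref{eq:cut},
\[
\sum_{v\in H}\omega_v^2\leq Cn_H\sum_{w\in\partial}\omega_w^2\leq Cs^2 .
\]
Thus $Q=\sum_{v\in\partial}Q_v+\sum_{v\in H}\omega_v^2\leq C(s+s^2)$, that is, $s\geq cQ^{1/2}-C$. The proposition follows from this, $s\geq\alpha(\theta_0)$ and \eqref{eq:prod}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:cap}}\label{sec:proof1}

\subsection{Proof of Theorem \ref{thm:main}}

Let $p_a(z)=\Prob_a(Z=z)$.

\medskip\noindent
\textbf{Lower bound.} For $f(z)=\theta\cdot(z-\E Z)$, the Cauchy--Schwarz inequality gives
\[
\big(\E_af(Z)-\E_{a'}f(Z)\big)^2\leq\sum_z|p_a-p_{a'}|\ \sum_zf^2(p_a+p_{a'})\leq CD_\ell\Var(\theta\cdot Z).
\]
Hence $r_\ell\leq CD_\ell$.

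\medskip\noindent
\textbf{Coupling.} For the upper bound we may assume $\ell\geq\max(k,d)$. Couple broadcasts $X$ and $X'$ with root colours $a$ and $a'$ as follows. If the two colours of a vertex agree, each of its children receives the same colour in both processes. Otherwise the children are coloured independently in the two processes. By the choice of $\kappa$, we have $\Prob(X_w\neq X_w')\leq C\kappa^{|w|}$.

The differences $\xi_w-\xi_w'$ are orthogonal, and they vanish when $X_{w^-}=X'_{w^-}$. So, by \eqref{eq:mart},
\[
\E\big(\theta\cdot(Z-Z')\big)^2\leq C\sum_w\kappa^{|w|}\omega_w^2 .
\]
For $i\leq\ell-d$, \eqref{eq:invert} and \eqref{eq:r} give
\[
\sum_{|w|=i}\omega_w^2\leq N^2|M^{\ell-i}\theta|^2\leq C_0^{2i}\omega_\rho^2\leq CC_0^{2i}r_\ell Q .
\]
Splitting the sum over $w$ at a generation $j\leq\ell-d$, we obtain
\[
\E\big(\theta\cdot(Z-Z')\big)^2\leq C(C_0^{2j}r_\ell+\kappa^j)Q .
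\]
Choose $j=\min\{\ell-d,\lfloor\log(1/r_\ell)/(4\log C_0)\rfloor\}$, with $j=\ell-d$ if $r_\ell=0$. This gives
\[
\E|\theta\cdot(Z-Z')|\leq C\delta\,Q^{1/2},\qquad\text{where}\quad\delta=r_\ell^{\,c}+\kappa^{\ell/2}.
\]

Now let $\theta_0\in G_0$. An inactive vertex of height $k$ contributes the same constant factor to $\e^{\ii\theta_0\cdot Z}$ and to $\e^{\ii\theta_0\cdot Z'}$. So these two variables are equal unless $X$ and $X'$ differ at an active vertex, which has probability at most $C\alpha(\theta_0)\kappa^\ell$. Therefore
\begin{equation}\label{eq:close}
|\varphi_a(\theta_0+\theta)-\varphi_{a'}(\theta_0+\theta)|\leq C\delta\big(Q(\theta)^{1/2}+\alpha(\theta_0)\big).
\end{equation}

\medskip\noindent
\textbf{From characteristic functions to total variation.} For $\theta\in\mathcal C$, Proposition \ref{prop:fourier} gives a second bound on the left side of \eqref{eq:close}. Multiplying the two bounds,
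\[
|\varphi_a(\theta_0+\theta)-\varphi_{a'}(\theta_0+\theta)|^2\leq C\delta\,\e^{-cQ(\theta)^{1/2}}.
\]
Since $|G_0|=K^d$, Plancherel's identity yields
\[
\sum_z(p_a(z)-p_{a'}(z))^2\leq C\delta\int_{\R^d}\e^{-cQ(\theta)^{1/2}}\dd\theta\leq C\delta(\det\Sigma)^{-1/2}.
\]
Apply the Cauchy--Schwarz inequality inside $\mathcal B_R$, and \eqref{eq:ell} outside it. The determinants cancel, and
\[
D_\ell\leq C(R^d\delta)^{1/2}+CR^{-2}\qquad(R\geq1).
\]
If $\delta\leq1$, take $R=\delta^{-1/(d+4)}$ to get $D_\ell\leq C\delta^{2/(d+4)}$. If $\delta>1$, this bound is trivial. \qed

\subsection{Proof of Corollary \ref{cor:cap}}

\textbf{Part 1.} By Theorem \ref{thm:main}, it is enough to show that $r_\ell\to0$. Suppose not. By \eqref{eq:r}, along a subsequence there are $\theta_\ell\in W$ with
\[
|M^\ell\theta_\ell|=1,\qquad\sup_\ell\ \sum_{j=0}^\ell\gamma_j(\ell)|M^{\ell-j}\theta_\ell|^2<\infty .
\]
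As $\gamma_j(\ell)\geq\Delta^{-j}$, the vectors $M^{\ell-j}\theta_\ell$ are bounded for each fixed $j$. Along a further subsequence, $M^{\ell-j}\theta_\ell\to\psi_j$ for every $j$, and $N_v/N\to\mu(v)$ for every $v\in T$. Here $\mu$ is a unit flow, $|\psi_0|=1$ and $M\psi_{j+1}=\psi_j$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\sum_{j\geq0}|\psi_j|^2\sum_{|v|=j}\mu(v)^2<\infty .
\end{equation}
Every $\psi_j$ lies in $M^dW$, where $M$ is invertible, so $\psi_j=M^{-j}\psi_0$. Choose a Jordan block in which $\psi_0$ has a non-zero component, and let $z$ be its eigenvalue. In the Jordan chain of this block, consider the last basis vector on which $\psi_0$ has a non-zero coefficient. Applying $M^{-j}$ multiplies that coefficient by exactly $z^{-j}$. Since $|z|\leq\lambda$, we get $\inf_j\lambda^j|\psi_j|>0$. Then \eqref{eq:fatou} says that $\mu$ has finite energy, a contradiction.

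\medskip\noindent
\textbf{Part 2.} The hypothesis gives $|M^j\psi|\leq C\lambda^j|\psi|$ for all $j$ and $\psi$. Hence $|M^{\ell-j}\theta|\geq c\lambda^{-j}|M^\ell\theta|$, and \eqref{eq:r} gives $r_\ell\leq C/\mathcal E_\ell$. Conversely, fix an eigenvector whose eigenvalue has modulus $\lambda$. For each $\ell$, either its real part or its imaginary part is a vector $\theta$ with $|M^\ell\theta|\geq c\lambda^\ell$. Since $|M^{\ell-j}\theta|\leq C\lambda^{\ell-j}$, \eqref{eq:r} gives $r_\ell\geq c/\mathcal E_\ell$. Now apply Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:crit}}\label{sec:proof2}

In this section $T$ is the $b$-ary tree, $b\lambda^2=1$, and $\ell$ is large. We identify quadratic forms with their matrices, and write $\omega_j$ for the common value of $\omega_w$ on generation $j$.

\subsection{The covariance in the Jordan basis}

Let $A=\sqrt b\,M$, acting on $W$. Define the quadratic forms $\Pi(\psi)=\Var(\psi(X_\rho))$ and $\Pi_i(\theta)=\Pi(A^i\theta)$. The form $\Pi$ is positive definite. In \eqref{eq:mart} with $v=\rho$, the first term has variance $b^\ell\Pi_\ell(\theta)$, and generation $j\geq1$ contributes
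\[
V_j(\theta)=\sum_{|w|=j}\E\xi_w^2=b^\ell\big(\Pi_{\ell-j}(\theta)-b^{-1}\Pi_{\ell-j+1}(\theta)\big).
\]
Adding these up, $\Var(\theta\cdot Z)=b^\ell\Gamma_\ell(\theta)$, where
\begin{equation}\label{eq:Gamma}
\Gamma_\ell=\frac1b\,\Pi+\frac{b-1}{b}\sum_{i=0}^\ell\Pi_i .
\end{equation}

\begin{lemma}\label{lem:jordan}
As $\ell\to\infty$, we have $\ell\tr(\Gamma_\ell^{-1}\Pi_\ell)\to\frac{b}{b-1}\sum_{J\text{ critical}}m_J^2$.
\end{lemma}

\begin{proof}
Extend the forms to Hermitian forms on the complexification of $W$. The trace does not depend on the basis. For a critical block $J$, choose a basis with $Ae_{J,r}=z_J(e_{J,r}+e_{J,r-1})$, where $|z_J|=1$, $1\leq r\leq m_J$ and $e_{J,0}=0$. Put $f_{J,r}=(r-1)!\,\ell^{1/2-r}e_{J,r}$. By the binomial theorem, uniformly in $0\leq i\leq\ell$,
\begin{equation}\label{eq:chain}
\sqrt\ell\,A^if_{J,r}=z_J^{\,i}\,(i/\ell)^{r-1}e_{J,1}+O(1/\ell).
\end{equation}
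Complete the $f_{J,r}$ with a fixed basis of the small Jordan spaces, on which $A^i$ decays geometrically.

In this basis, by \eqref{eq:Gamma} and \eqref{eq:chain}, the matrix of $\Gamma_\ell$ converges to a block-diagonal matrix. Indeed, the entries between small and critical vectors are $O(\ell^{-1/2})$. The entries between critical vectors with $z_J\neq z_{J'}$ tend to zero, by summation by parts. The block of the small vectors converges, and is positive definite because $\Gamma_\ell\geq\Pi$. Finally, for each critical eigenvalue $z$ of $A$, the limiting block is $\frac{b-1}{b}$ times the Gram matrix of the functions
\[
t\mapsto t^{r-1}e_{J,1}\qquad(z_J=z,\ 1\leq r\leq m_J)
\]
for the inner product $\int_0^1\Pi(f(t),g(t))\dd t$. These functions are linearly independent, so this block is positive definite too. Let $\mathcal P_z$ be their span.

By \eqref{eq:chain}, the matrix of $\ell\Pi_\ell$ is bounded, and its entries involving a small vector tend to zero. Its diagonal block for $z$ converges to the matrix of the form $\Pi(f(1),g(1))$ on $\mathcal P_z$. Hence
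\[
\ell\tr(\Gamma_\ell^{-1}\Pi_\ell)\to\frac{b}{b-1}\sum_z\sum_f\Pi(f(1)),
\]
where $f$ runs over any orthonormal basis of $\mathcal P_z$.

List the blocks with eigenvalue $z$ by decreasing size, and apply the Gram--Schmidt procedure for $\Pi$ to the $e_{J,1}$, obtaining vectors $\tilde e_J$. Because of the ordering, the functions $t^{r-1}\tilde e_J$, $r\leq m_J$, still span $\mathcal P_z$. An orthonormal basis is therefore given by $\sqrt{2r-1}\,P_{r-1}(2t-1)\,\tilde e_J$, where $P_r$ is the Legendre polynomial with $P_r(1)=1$. The block $J$ contributes $\sum_{r=1}^{m_J}(2r-1)=m_J^2$.
\end{proof}

\subsection{Restarting the process}

Let $n=\lceil9(d+2)\log_b\ell\rceil$. Let $\mathcal F_j$ be generated by the colours in generations $0,\dots,j$, and put $\bar Z_j=\E[Z\mid\mathcal F_j]$. Set $V=\sum_{j=n+1}^\ell V_j$.

Lemma \ref{lem:jordan} gives $\Pi_i\leq(C/i)\Gamma_i\leq(C/i)\Gamma_\ell$ for $1\leq i\leq\ell$. Since $b^j\omega_j^2\asymp b^\ell\Pi_{\ell-j}(\theta)$ and $Q\asymp b^\ell\Gamma_\ell$, it follows that
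\begin{equation}\label{eq:early}
\sum_{|w|\leq n}\omega_w^2\leq C\frac n\ell\,Q,\qquad\Big(1-C\frac n\ell\Big)b^\ell\Gamma_\ell\leq V\leq b^\ell\Gamma_\ell .
\end{equation}
In particular, $V\asymp Q$. Define
\[
Y=\bar Z_n+V^{1/2}\mathcal N,
\]
where $\mathcal N$ is an independent standard Gaussian vector in $\R^d$.

\begin{lemma}\label{lem:gauss}
We have $I(X_\rho;Z)=I(X_\rho;Y)+O(\ell^{-2})$.
\end{lemma}

\begin{proof}
Let $g_a$ be the density of $Y$ under $\Prob_a$, and $\hat g_a(\theta)=\e^{-V(\theta)/2}\,\E_a\e^{\ii\theta\cdot\bar Z_n}$ its characteristic function.

\medskip\noindent
\textbf{Characteristic functions.} Given $\mathcal F_{j-1}$, the $\xi_w$ with $|w|=j$ are independent. Let $\sigma_w^2\leq C\omega_j^2$ be their conditional variances. By Taylor's formula,
\[
\big|\E[\e^{\ii\xi_w}\mid\mathcal F_{j-1}]-\e^{-\sigma_w^2/2}\big|\leq C\omega_j^3
\]
for $\omega_j\leq1$, and this bound is trivial for $\omega_j>1$. Next, $\sigma_w^2$ is a function of the colour of $w^-$, so
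\[
\Big|\sum_{|w|=j}\sigma_w^2-V_j\Big|\leq C\omega_j^2\,\|Z_{j-1}-\E Z_{j-1}\| .
\]
Apply \eqref{eq:mart} and Lemma \ref{lem:mom} to the tree of depth $j-1$, using $|A^i\theta|\leq C(1+i)^{d-1}|\theta|$. This gives $\E_a\|Z_{j-1}-\E Z_{j-1}\|\leq Cj^db^{j/2}$. Since $b^j\omega_j^2\leq Q$, we obtain
\[
\big|\E_a\e^{\ii\theta\cdot\bar Z_j}-\e^{-V_j/2}\,\E_a\e^{\ii\theta\cdot\bar Z_{j-1}}\big|\leq Cb^j\omega_j^3+C\omega_j^2j^db^{j/2}\leq C(1+Q)^{3/2}j^db^{-j/2}.
\]
Iterating from $j=\ell$ down to $j=n+1$ gives $|\varphi_a-\hat g_a|\leq C(1+Q)^{3/2}b^{-n/3}$. On $\mathcal C$, both $|\varphi_a|$ and $|\hat g_a|$ are at most $C\e^{-cQ^{1/2}}$, by Proposition \ref{prop:fourier} and $V\asymp Q$. Taking the geometric mean of the two bounds,
\begin{equation}\label{eq:L1}
\int_{\mathcal C}|\varphi_a-\hat g_a|\dd\theta\leq Cb^{-n/6}(\det\Sigma)^{-1/2}.
\end{equation}

\medskip\noindent
\textbf{Densities.} On the regular tree, all the $G_v$ are one and the same group $G$. Let $\Lambda$ be the lattice of those $z\in\Z^d$ with $\e^{\ii\theta_0\cdot z}=1$ for all $\theta_0\in G$. It has index $|G|$ in $\Z^d$, and $Z$ lies in a coset of $\Lambda$ that does not depend on the root colour. Let $U$ be independent and uniform on a fixed bounded fundamental domain of $\Lambda$. Then $\tilde Z=Z+U$ determines $Z$, so $I(X_\rho;\tilde Z)=I(X_\rho;Z)$. The density $\tilde p_a$ of $\tilde Z$ equals $p_a(z)/|G|$ on the cell of $z$.

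In the Fourier inversion formula for $p_a(z)$, the sets $\theta_0+\mathcal C$ with $\theta_0\in G$ all contribute equally. For the other $\theta_0\in G_0$ we have $\alpha(\theta_0)=b^{\ell-k}$. So Proposition \ref{prop:fourier} gives
\[
\frac{p_a(z)}{|G|}=\frac1{(2\pi)^d}\int_{\mathcal C}\varphi_a(\theta)\e^{-\ii\theta\cdot z}\dd\theta+O\big(\e^{-cb^\ell}(\det\Sigma)^{-1/2}\big).
\]
We compare this with the inversion formula for $g_a(y)$, for $y$ in the cell of $z$. Recall that $|\hat g_a|\leq\e^{-cQ}$ and $Q\geq b^\ell|\theta|^2$. Hence the integral of $|\hat g_a|$ outside $\mathcal C$ is at most $C\e^{-cb^\ell}(\det\Sigma)^{-1/2}$, and $|\e^{-\ii\theta\cdot y}-\e^{-\ii\theta\cdot z}|\leq Cb^{-\ell/2}Q^{1/2}$. Together with \eqref{eq:L1}, this yields
\[
\sup_y|\tilde p_a(y)-g_a(y)|\leq Cb^{-n/6}(\det\Sigma)^{-1/2}.
\]
The bound \eqref{eq:ell} holds for $\tilde Z$ and $Y$ as well, with the same proof. Therefore
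\[
\int|\tilde p_a-g_a|\leq CR^db^{-n/6}+CR^{-2}.
\]
With $R=b^{n/(6(d+2))}$, this is at most $C\ell^{-3}$, by the choice of $n$.

\medskip\noindent
\textbf{Information.} We can now couple $(X_\rho,\tilde Z)$ and $(X_\rho,Y)$, with the same root colour, so that $\eta=\Prob(\tilde Z\neq Y)\leq C\ell^{-3}$. Conditioning on whether $\tilde Z=Y$ shows that the conditional entropies of $X_\rho$ given $\tilde Z$ and given $Y$ differ by at most
\[
\eta\log q-\eta\log\eta-(1-\eta)\log(1-\eta)=O(\ell^{-2}).\qedhere
\]
\end{proof}

\subsection{The information in the Gaussian model}

Let $\zeta=V^{-1/2}(\bar Z_n-\E Z)$. Observing $Y$ is equivalent to observing $\zeta+\mathcal N$. Put $\tau=n/\ell$. By \eqref{eq:early} and the Azuma--Hoeffding inequality, the centred vector $\zeta_0$ satisfies
\begin{equation}\label{eq:subg}
\E\e^{u\cdot\zeta_0}\leq\e^{C\tau\|u\|^2}\qquad(u\in\R^d).
\end{equation}
This holds both for $\zeta_0=\zeta$ under $\Prob$, and for $\zeta_0=\zeta-\E_a\zeta$ under $\Prob_a$.

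We use the classical expansion of the information in a Gaussian channel with a weak signal. Writing $\mathrm{KL}$ for relative entropy between laws,
\[
I(\zeta_0;\zeta_0+\mathcal N)=\tfrac12\E\|\zeta_0\|^2-\mathrm{KL}(\zeta_0+\mathcal N\,\|\,\mathcal N).
\]
Relative entropy is at most the $\chi^2$-divergence. Here the latter equals $\E\e^{\zeta_0\cdot\zeta_0'}-1$, where $\zeta_0'$ is an independent copy of $\zeta_0$. By \eqref{eq:subg}, for small $\tau$,
\[
\E\e^{\zeta_0\cdot\zeta_0'}-1\leq\E\e^{C\tau\|\zeta_0'\|^2}-1\leq C\tau^2 ,
\]
where the last step uses that $\|\zeta_0'\|^2/\tau$ has a bounded exponential moment. So $I(\zeta_0;\zeta_0+\mathcal N)=\frac12\E\|\zeta_0\|^2+O(\tau^2)$.

Since $X_\rho\to\zeta\to Y$ is a Markov chain,
\begin{align*}
I(X_\rho;Y)&=I(\zeta;Y)-I(\zeta;Y\mid X_\rho)\\
&=\tfrac12\E\big\|\E[\zeta\mid X_\rho]\big\|^2+O(\tau^2)=\tfrac12\tr\big(V^{-1}b^\ell\Pi_\ell\big)+O(\tau^2).
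\end{align*}
By \eqref{eq:early} and Lemmas \ref{lem:jordan} and \ref{lem:gauss},
\[
I(X_\rho;Z_\ell)=\tfrac12\tr(\Gamma_\ell^{-1}\Pi_\ell)+O\Big(\frac{\log^2\ell}{\ell^2}\Big).
\]
Multiplying by $\ell$ and applying Lemma \ref{lem:jordan} proves Theorem \ref{thm:crit}. \qed

\end{document}
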